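\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\wn}[1]{[\![#1]\!]}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{A Short Proof of Existence, Uniqueness and Wake Behavior\\ of Time-Periodic Viscous Flow around a Translating Body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Galdi: small time-periodic translations of a rigid body, together with a small time-periodic force, generate exactly one regular time-periodic Navier--Stokes flow with the spatial decay of a steady wake. The main observation is that the wake weight is comparable to a function of a subadditive parabolic distance. This reduces the anisotropic convolution estimate to a geometric series, uniformly in the mean velocity of the body. Of the theory of exterior flow, only the $L^2$ theory of the steady Stokes operator is assumed.
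\end{abstract}

\section*{Introduction}
A rigid body $\mathscr B$ translates with $T$-periodic velocity $\xi=\xi(t)$ through a Navier--Stokes liquid that fills its exterior, $\Omega$, and is subject to a $T$-periodic force $b$. In a frame attached to $\mathscr B$, the velocity $u$ and pressure $p$ of the liquid satisfy
\begin{equation}\label{NS}
\begin{gathered}
\partial_tu-\xi(t)\cdot\nabla u+u\cdot\nabla u=\Delta u-\nabla p+b,\qquad \Div u=0\qquad\text{in }\Omega\times\R,\\
u=\xi(t)\qquad\text{on }\partial\Omega\times\R.
\end{gathered}
\end{equation}
We choose the axes so that the average of $\xi$ over a period is $\lambda e_1$, with $\lambda\ge0$.

Periodic solutions of \eqref{NS} were first constructed by Galdi and Silvestre \cite{GS}, without uniqueness. Galdi then obtained uniqueness and pointwise decay for small data, first for $\lambda=0$ \cite{G0} and then in general \cite{G}. The main result of \cite{G}, Theorem 3.1 there, provides a unique regular $T$-periodic solution such that
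\[
|u(x,t)|\le C\,(1+|x|)^{-1}\big(1+2\lambda(|x|+x_1)\big)^{-1},
\]
under a smallness condition that depends only on $\Omega$ and $T$.

In \cite{G} the linearized problem is solved by Galerkin approximation on invading domains, and its uniqueness is derived from $L^q$ estimates of the pressure and an anisotropic cut-off. The decay is obtained by transferring the problem to $\R^3$, with a cut-off and a Bogovski\u{\i} correction, and then invoking a theorem on the Oseen Cauchy problem in weighted spaces \cite[Theorem VIII.4.4]{Gab}. The extension to rotating bodies in \cite{G2} follows the same route. Two other methods have appeared since. Hishida \cite{Hi} uses decay estimates for the exterior evolution operator in Lorentz spaces, while Eiter and Shibata \cite{ES} use maximal $L^p$ regularity and time-periodic fundamental solutions. Both cover more general motions, in function classes different from that of \cite{G}.

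The purpose of this paper is to prove the theorem of \cite{G} in full without any of these tools; see Theorem \ref{main}. Uniqueness is shown in the whole solution class, and not only in the ball where the contraction argument takes place.

As in \cite{G}, we first solve the linear problem and then apply the contraction principle. The linear theory rests on three remarks.
\begin{itemize}
\item[(a)] The function $\rho(x)=\min_{\tau\ge0}(|x+\lambda\tau e_1|+\sqrt\tau)$ obeys the triangle inequality, and the wake weight is comparable to $1+\rho+\lambda\rho^2$. Convolutions of Oseen kernels with wake weights, which are usually treated by splitting space into many regions \cite{Fa,KNP}, can then be handled, in the case we need, like the convolution of $|x|^{-2}$ with itself.
\item[(b)] Poincar\'e's formula for the vector potential turns a smooth solenoidal field on $\R^3$ into a test function for $\Omega$ by an explicit local correction. Applied to the Oseen tensor, this gives the decay. Applied to the solution with its low frequencies removed, it gives the energy equation. We never cut off the solution, and the pressure enters neither argument.
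\item[(c)] With a damping term $\varepsilon u$ added, the problem can be solved directly in $\Omega$ by Fourier series and the method of continuity, with bounds independent of $\varepsilon$.
\end{itemize}

Several ingredients are borrowed. The function class, the bilinear estimate, the fixed-point scheme, and the use of the fact that $\mathscr B$ stays at bounded distance from a uniform motion are from \cite{G0,G}. Fourier analysis in time is standard for these problems \cite{GK,ES}. Testing with a backward solution of the adjoint whole-space problem is the classical way to a representation formula, and is used, after a cut-off, in \cite{Hi}. The dyadic argument in (a) is the usual one for composing Riesz potentials. Uniqueness by the energy equation and Hardy's inequality is familiar from steady flow \cite{Fi}, \cite[Chapter X]{Gab}. We are not aware of an earlier use of $\rho$ as in (a).

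Section 1 fixes the notation and proves three elementary lemmas. Section 2 treats the linear problem, with the outcome summarized in Proposition \ref{linear}. Section 3 contains the statement and proof of the theorem.

\section{Preliminaries}
Throughout, $\Omega=\R^3\setminus\mathscr B$ is an exterior domain, where $\mathscr B$ is the closure of a bounded domain of class $C^2$ containing the origin. We fix $R\ge1$ with $\mathscr B\subset B_R:=\{|x|<R\}$. The norms of $L^q$ and $W^{m,q}$ are $\|\cdot\|_q$ and $\|\cdot\|_{m,q}$, and $\langle u,v\rangle=\int u\cdot v$. The space $D^{m,2}$ consists of the locally integrable functions whose derivatives of order $m$ are in $L^2$. For tensors we set $(\nabla v)_{ij}=\partial_jv_i$, $(v\otimes u)_{ij}=v_iu_j$ and $(\Div F)_i=\sum_j\partial_jF_{ij}$.

Functions of $t$ are $T$-periodic, and $L^r(X)$, $W^{m,r}(X)$ are the spaces of $X$-valued functions on the circle $\R/T\mathbb Z$. We write $\tn{\cdot}$ for the norm of $L^2(L^2)$, and put
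\[
w(x):=(1+|x|)\big(1+2\lambda s(x)\big),\qquad s(x):=|x|+x_1,\qquad \wn f_m:=\operatorname*{ess\,sup}_{\Omega\times\R}\,w^m|f|.
\]

We take the following textbook facts for granted. Let $H$ and $V$ be the closures of the solenoidal fields of $C_0^\infty(\Omega)$ in $L^2$ and $W^{1,2}$, and let $P$ be the orthogonal projection of $L^2$ onto $H$. Then \cite[Chapter III]{Gab}
\[
H^\perp=\{\nabla p:\ p\in D^{1,2}(\Omega)\},\qquad V=\{v\in W^{1,2}_0(\Omega):\ \Div v=0\}.
\]
After extension by zero, $V$ is thus the set of solenoidal fields in $W^{1,2}(\R^3)$ that vanish on $\mathscr B$. The Stokes operator $A=-P\Delta$, with domain $D(A)=V\cap W^{2,2}$, is self-adjoint in $H$, and
\begin{equation}\label{stokes}
\langle Av,v\rangle=\|\nabla v\|_2^2,\qquad \|D^2v\|_2\le C\,(\|Av\|_2+\|\nabla v\|_2),\qquad v\in D(A);
\end{equation}
see \cite[Section III.2.1]{So} and \cite[Lemma V.4.3]{Gab}.\footnote{In \cite{Gab} the lower-order terms are the $L^2$ norms of $v$ and of the pressure $q$ on a bounded part of $\Omega$. The first is at most $C\|\nabla v\|_2$. If $q$ has mean zero there, the second is controlled by the $W^{-1,2}$ norm of $\nabla q=Av+\Delta v$, hence by $\|Av\|_2+\|\nabla v\|_2$.} If $v\in L^6(\R^3)$ and $\nabla v\in L^2(\R^3)$, the Sobolev and Hardy inequalities give
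\begin{equation}\label{hardy}
\|v\|_6\le C\,\|\nabla v\|_2,\qquad \big\|v/|x|\big\|_2\le2\,\|\nabla v\|_2.
\end{equation}
Besides the Sobolev embeddings, we use the continuous embedding \cite[Chapter 1]{LM}
\begin{equation}\label{emb}
W^{1,2}(L^2)\cap L^2(W^{2,2})\subset L^\infty(W^{1,2}).
\end{equation}

The first lemma is a localized form of Poincar\'e's lemma.

\begin{lemma}\label{lift}
There is a linear map $E$ that sends each smooth solenoidal field $\varphi$ on $\R^3$ to a solenoidal field $E\varphi\in C_0^\infty(B_R)$ with
\[
E\varphi=\varphi\ \text{ on }\mathscr B,\qquad \|E\varphi\|_{1,2}\le C\,\|\varphi\|_{C^2(B_R)}.
\]
\end{lemma}

\begin{proof}
Fix $\zeta\in C_0^\infty(B_R)$ equal to $1$ near $\mathscr B$, and set
\[
E\varphi(x):=\curl\Big(\zeta(x)\int_0^1\theta\,\varphi(\theta x)\times x\dd\theta\Big).
\]
Since $\Div\varphi=0$, we have $\curl(\theta\,\varphi(\theta x)\times x)=\partial_\theta(\theta^2\varphi(\theta x))$. Hence $E\varphi=\varphi$ near $\mathscr B$. The other properties are evident.
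\end{proof}

Let $G_\tau(x)=(4\pi\tau)^{-3/2}e^{-|x|^2/4\tau}$ be the heat kernel. Oseen's tensor \cite{Os} is the symmetric matrix
\[
\Gamma(x,\tau):=G_\tau(x)\,I+\int_\tau^\infty D^2G_\sigma(x)\dd\sigma,\qquad\tau>0.
\]
We include the short proof of its classical properties.

\begin{lemma}\label{oseen}
The columns of $\Gamma$ are solenoidal, $\partial_\tau\Gamma=\Delta\Gamma$, and
\begin{equation}\label{gamma}
|D^k\Gamma(x,\tau)|\le C_k\,(|x|+\sqrt\tau)^{-3-k},\qquad k\ge0.
\end{equation}
Moreover, $\Gamma(\cdot,\tau)*u=G_\tau*u$ for every solenoidal $u\in L^6(\R^3)$.
\end{lemma}

\begin{proof}
The first two claims follow from $\int_\tau^\infty\Delta G_\sigma\dd\sigma=-G_\tau$. Estimate \eqref{gamma} follows from the bounds $|D^jG_\sigma(x)|\le C_j(|x|^2+\sigma)^{-(3+j)/2}$ with $j=k$ and $j=k+2$. Finally, $D^2G_\sigma*u=\nabla(G_\sigma*\Div u)=0$, and Fubini's theorem applies because $\|D^2G_\sigma\|_{6/5}=C\sigma^{-5/4}$.
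\end{proof}

We now turn to the geometry of the wake. Define
\[
\delta(x,\tau):=|x+\lambda\tau e_1|+\sqrt\tau,\qquad \rho(x):=\min_{\tau\ge0}\delta(x,\tau),\qquad g(r):=\frac1{r^2(1+\lambda r)}.
\]
Thus $\rho(x)$ is the parabolic distance from $x$ to the past trajectory of a point that moves with velocity $\lambda e_1$ and is now at the origin. It is positive for $x\ne0$. Since $\delta(x,0)=|x|$ and $\delta(x+y,\tau+\sigma)\le\delta(x,\tau)+\delta(y,\sigma)$, we have
\begin{equation}\label{tri}
\rho(x)\le|x|,\qquad\rho(x+y)\le\rho(x)+\rho(y).
\end{equation}

\begin{lemma}\label{wake}
Let $0\le\lambda\le\lambda_0$, $x\ne0$ and $r:=\rho(x)$. Then, with $C=C(\lambda_0)$,
\begin{gather}
C^{-1}w(x)\le1+r+\lambda r^2\le C\,w(x),\label{w1}\\
\int_0^\infty\delta(x,\tau)^{-3}\dd\tau\le C\,r\,g(r),\qquad\int_0^\infty\delta(x,\tau)^{-4}\dd\tau\le C\,g(r),\label{w2}\\
\int_{\R^3}g(\rho(x-y))\,g(\rho(y))\dd y\le C\,r\,g(r).\label{w3}
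\end{gather}
\end{lemma}

\begin{proof}
Put
\[
m:=|x|\big(1+2\lambda s(x)\big)=|x|+\lambda\,\big|x+|x|e_1\big|^2,
\]
so that $1+m\le w(x)\le(1+4\lambda)(1+m)$. We have $r\le|x|\le m$, and, if $\lambda>0$, the choice $\tau=|x|/\lambda$ gives $\lambda r^2\le2m$. Conversely, let $\tau$ be a minimizer and $z:=x+\lambda\tau e_1$, so that $|z|\le r$ and $\tau\le r^2$. Then $\big||x|-\lambda\tau\big|\le|z|$, whence $|x|\le r+\lambda r^2$ and $\big|x+|x|e_1\big|\le2r$. Thus $m\le r+5\lambda r^2$, and \eqref{w1} follows.

Next, let $\mu(\sigma)$ be the measure of $\{\tau\ge0:\delta(x,\tau)<\sigma\}$. It vanishes for $\sigma\le r$. Also $\mu(\sigma)\le\sigma^2$ and $\lambda\mu(\sigma)\le2\sigma$, so that $\mu(\sigma)\le3\sigma^2/(1+\lambda\sigma)$. For $k=3,4$ we get
\[
\int_0^\infty\delta(x,\tau)^{-k}\dd\tau=k\int_r^\infty\frac{\mu(\sigma)}{\sigma^{k+1}}\dd\sigma\le\frac{3k}{k-2}\,\frac{r^{2-k}}{1+\lambda r},
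\]
which is \eqref{w2}.

Finally, the set $\{\rho<\sigma\}$ lies in the box $(-\sigma-\lambda\sigma^2,\sigma)\times(-\sigma,\sigma)^2$, whose volume is at most $8\sigma/g(\sigma)$. Since $g$ is decreasing and $g(\sigma)\le8g(2\sigma)$, the shells $S_j:=\{2^jr\le\rho<2^{j+1}r\}$, $j\in\mathbb Z$, satisfy
\[
\int_{S_j}g(\rho(y))\dd y\le C\,2^jr.
\]
By the symmetry $y\leftrightarrow x-y$, it suffices to integrate in \eqref{w3} over the set where $\rho(x-y)\ge\rho(y)$. There \eqref{tri} also gives $\rho(x-y)\ge r/2$. On the part of this set that lies in $S_j$, the factor $g(\rho(x-y))$ is therefore at most $8g(r)$ if $j<0$, and at most $g(2^jr)\le4^{-j}g(r)$ if $j\ge0$. Hence the integral is bounded by $C\,r\,g(r)\sum_{j\in\mathbb Z}2^{-|j|}$.
\end{proof}

\section{On the Well-Posedness of the Linear Problem}
In this section we study $T$-periodic solutions of
\begin{equation}\label{L}
\begin{gathered}
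\partial_tu-\xi(t)\cdot\nabla u=\Delta u-\nabla p+\Div F,\qquad\Div u=0\qquad\text{in }\Omega\times\R,\\
u=\eta(t)\qquad\text{on }\partial\Omega\times\R.
\end{gathered}
\end{equation}
We keep $\eta$ distinct from $\xi$, because both $\eta=\xi$ and $\eta=0$ will be needed. The standing assumptions are that $\xi$ has average $\lambda e_1$ with $\lambda\ge0$, that $\|\xi\|_{W^{2,2}}\le\xi_0$, and that
\begin{equation}\label{N}
N:=\|\Div F\|_{W^{1,2}(L^2)}+\wn F_2+\|\eta\|_{W^{2,2}}<\infty.
\end{equation}
Constants $C$ depend only on $\Omega$, $T$ and $\xi_0$. In particular,
\[
\lambda+\|\xi\|_{C^1}\le C,\qquad\|\eta\|_{C^1}+\|F\|_{L^\infty(L^2)}\le CN.
\]
We call a $T$-periodic solution \emph{regular} if $p\in L^\infty(D^{1,2})$ and
\[
\|u\|_{\mathscr R}:=\|u\|_{L^\infty(L^6)}+\|\partial_tu\|_{L^\infty(W^{1,2})\cap L^2(D^{2,2})}+\|\nabla u\|_{L^\infty(W^{1,2})}<\infty.
\]
By Sobolev embedding, $u$ then belongs to $W^{1,2}(W^{1,6})$. Hence it is continuous on $\overline\Omega\times\R$, and
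\begin{equation}\label{sup}
\sup|u|\le C\,\|u\|_{\mathscr R}.
\end{equation}

\begin{lemma}\label{exist}
Problem \eqref{L} has a regular solution with $\|u\|_{\mathscr R}+\|\nabla p\|_{L^\infty(L^2)}\le CN$.
\end{lemma}

\begin{proof}
Let $X:=W^{2,2}(H)\cap W^{1,2}(D(A))$ and $Y:=W^{1,2}(H)$. For $\varepsilon>0$ and $\theta\in[0,1]$ consider the bounded operator
\[
L_\theta:X\to Y,\qquad L_\theta v:=\partial_tv+(\varepsilon+A)v-\theta P(\xi\cdot\nabla v).
\]
We first show that $L_1$ is onto. Multiplication by $v$ and integration over a period give
\begin{equation}\label{a1}
\varepsilon\tn v^2+\tn{\nabla v}^2=\int_0^T\langle L_\theta v,v\rangle\dd t.
\end{equation}
If $z\in W^{1,2}(H)\cap L^2(D(A))$, then $\partial_tz$ and $(\varepsilon+A)z$ are orthogonal in $L^2(L^2)$, by periodicity. Since $\tn{Az}\le\tn{(\varepsilon+A)z}$, it follows that
\[
\tn{\partial_tz}+\tn{Az}\le C\,\big(\tn{L_\theta z}+\tn{\nabla z}\big).
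\]
We use this first for $z=v$ and then for $z=\partial_tv$. In the second case $L_\theta z=\partial_t(L_\theta v)+\theta P(\xi'\cdot\nabla v)$, and the term $\tn{\nabla z}\le\tn z^{1/2}\tn{Az}^{1/2}$ is absorbed by Young's inequality, since $\tn z$ was bounded in the first case. Together with \eqref{stokes}, this yields
\begin{equation}\label{a2}
\|\partial_tv\|_{W^{1,2}(L^2)}+\|\nabla v\|_{W^{1,2}(W^{1,2})}\le C\,\big(\|L_\theta v\|_Y+\tn{\nabla v}\big),
\end{equation}
with $C$ independent of $\varepsilon$ and $\theta$. By \eqref{a1} and \eqref{a2}, $\|v\|_X\le C_\varepsilon\|L_\theta v\|_Y$ uniformly in $\theta$. In particular, $L_0$ has closed range. This range contains all $H$-valued trigonometric polynomials, because $A$ is self-adjoint and nonnegative, so that $2\pi ik/T+\varepsilon+A$ is invertible for each $k\in\mathbb Z$. Thus $L_0$ is onto. By the method of continuity \cite[Theorem 5.2]{GT}, so is $L_1$.

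Now set $\tilde u(x,t):=\sum_i\eta_i(t)\,(Ee_i)(x)$, with $E$ from Lemma \ref{lift}, and
\[
f:=\Div F+\Delta\tilde u+\xi\cdot\nabla\tilde u-\partial_t\tilde u.
\]
Since $\tilde u$ is smooth in $x$ and supported in $B_R$, we obtain, using \eqref{hardy},
\[
\|\tilde u\|_{\mathscr R}+\|f\|_{W^{1,2}(L^2)}\le CN,\qquad|\langle f(t),z\rangle|\le CN\,\|\nabla z\|_2\quad\text{for }z\in V.
\]
Let $v_\varepsilon\in X$ solve $L_1v_\varepsilon=Pf$. By \eqref{a1}, $\varepsilon\tn{v_\varepsilon}^2+\tn{\nabla v_\varepsilon}^2\le CN^2$. Hence $\tn{\varepsilon v_\varepsilon}\to0$ as $\varepsilon\to0$, while \eqref{a2} and \eqref{hardy} give
\[
\|v_\varepsilon\|_{W^{1,2}(L^6)}+\|\partial_tv_\varepsilon\|_{W^{1,2}(L^2)}+\|\nabla v_\varepsilon\|_{W^{1,2}(W^{1,2})}\le CN.
\]
Along a sequence $\varepsilon\to0$, $v_\varepsilon$ converges weakly in these norms to a field $v$ with the same bound. This field is solenoidal, vanishes on $\partial\Omega$, and satisfies $P(f+\Delta v+\xi\cdot\nabla v-\partial_tv)=0$. The field in parentheses is therefore a gradient $\nabla p$, and its norm in $W^{1,2}(L^2)\subset L^\infty(L^2)$ is at most $CN$. The normalization $\int_{\Omega\cap B_R}p=0$ makes $p$ periodic. Finally, \eqref{emb} applied to $\partial_tv$ gives $\|v\|_{\mathscr R}\le CN$. Thus $u:=v+\tilde u$ is the required solution.
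\end{proof}

Uniqueness and decay will both follow from the weak form of \eqref{L}. Given a regular solution, extend $u$ by $\eta(t)$ and $F$ by $0$ on $\mathscr B$. The extended $u$ is bounded, continuous and solenoidal in $\R^3$, and belongs to $W^{1,2}(W^{1,6}(\R^3))$. With integrals taken over $\R^3$, define
\[
\ell_t(\varphi):=\langle\partial_tu-\xi\cdot\nabla u,\varphi\rangle+\langle\nabla u+F,\nabla\varphi\rangle,\qquad\varphi\in W^{1,2}(\R^3),
\]
where $u$, $\xi$ and $F$ are evaluated at time $t$. By \eqref{L} and Lemma \ref{lift}, for almost all $t$,
\begin{align}
\ell_t(\varphi)&=0&&\text{for all }\varphi\in V,\label{l1}\\
|\ell_t(E\varphi)|&\le C\,(\|u\|_{\mathscr R}+N)\,\|\varphi\|_{C^2(B_R)}&&\text{for all smooth solenoidal }\varphi.\label{l2}
\end{align}

\begin{lemma}\label{energy}
Every regular solution of \eqref{L} with $\eta=0$ satisfies
\[
\tn{\nabla u}^2=-\int_0^T\langle F,\nabla u\rangle\dd t.
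\]
Consequently, for any $\eta$, the regular solution is unique, up to a function of time added to $p$.
\end{lemma}

\begin{proof}
Since $u$ need not be in $L^2$, we first remove its low frequencies. For $n\ge1$ let $J_nv:=v-G_n*v$. The operator $J_n$ commutes with derivatives. By Plancherel's theorem it is a symmetric contraction of $L^2(\R^3)$ that tends strongly to the identity as $n\to\infty$. From $\|u-u(\cdot-y)\|_2\le|y|\,\|\nabla u\|_2$ we get $\|J_nu\|_2\le C\sqrt n\,\|\nabla u\|_2$. Hence $z:=J_nu$ belongs to $W^{1,2}(L^2)\cap L^2(W^{1,2})$, and periodicity gives
\[
\int_0^T\langle\partial_tu-\xi\cdot\nabla u,J_n^2u\rangle\dd t=\int_0^T\langle\partial_tz-\xi\cdot\nabla z,z\rangle\dd t=0.
\]
Now $J_n^2u=u-h_n$, where $h_n:=(2G_n-G_{2n})*u$ is smooth in $x$ and solenoidal. By H\"older's inequality, $\|h_n\|_{C^2(B_R)}\le Cn^{-1/4}\|u\|_6$. The field $J_n^2u+Eh_n$ vanishes on $\mathscr B$, so it belongs to $V$, and \eqref{l1} yields
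\[
\int_0^T\langle\nabla u+F,J_n^2\nabla u\rangle\dd t=-\int_0^T\ell_t(Eh_n)\dd t.
\]
As $n\to\infty$ the right-hand side tends to $0$ by \eqref{l2}, and the identity follows. The difference of two regular solutions solves \eqref{L} with $F=0$ and $\eta=0$, so its velocity has zero gradient and vanishes.
\end{proof}

\begin{lemma}\label{decay}
The regular solution of \eqref{L} satisfies $\wn u_1\le CN$.
\end{lemma}

\begin{proof}
Fix $(x,t)\in\Omega\times\R$ and a unit vector $e$. For $\tau>0$ set
\[
a(\tau):=\int_{t-\tau}^t\xi(\sigma)\dd\sigma,\qquad\varphi_\tau(y):=\Gamma(x+a(\tau)-y,\tau)\,e,\qquad\Phi(\tau):=\langle u(t-\tau),\varphi_\tau\rangle.
\]
By Lemma \ref{oseen}, $\Phi(\tau)=e\cdot(G_\tau*u(t-\tau))(x+a(\tau))$. Since $u$ is bounded and continuous, $\Phi(\tau)\to e\cdot u(x,t)$ as $\tau\to0$. Also $|\Phi(\tau)|\le C\tau^{-1/4}\|u(t-\tau)\|_6\to0$ as $\tau\to\infty$.

By the same lemma, $\varphi_\tau$ is solenoidal, lies in $L^{6/5}\cap L^2$ with all its derivatives, and satisfies $\partial_\tau\varphi_\tau=\Delta\varphi_\tau-\xi(t-\tau)\cdot\nabla\varphi_\tau$. Thus $\Phi$ is locally absolutely continuous, and integration by parts gives
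\[
-\Phi'(\tau)=\ell_{t-\tau}(\varphi_\tau)-\langle F(t-\tau),\nabla\varphi_\tau\rangle.
\]
Since $\varphi_\tau-E\varphi_\tau\in V$, by \eqref{l1} we arrive at the representation
\begin{equation}\label{rep}
e\cdot u(x,t)=\int_0^\infty\Big(\ell_{t-\tau}(E\varphi_\tau)-\langle F(t-\tau),\nabla\varphi_\tau\rangle\Big)\dd\tau.
\end{equation}

Because $\xi-\lambda e_1$ has zero average, we may write
\[
a(\tau)=\lambda\tau e_1+h(\tau),\qquad|h(\tau)|\le\int_0^T|\xi-\lambda e_1|\dd\sigma\le M:=\sqrt T\,\xi_0.
\]
Let $r:=\rho(x)$. If $r\le2(R+M)$, then $w(x)\le C$ by \eqref{w1}, and $w(x)|u(x,t)|\le CN$ by \eqref{sup} and Lemma \ref{exist}. Suppose therefore that $r>2(R+M)$.

For $y\in B_R$ we have
\[
|x+a(\tau)-y|+\sqrt\tau\ge\delta(x,\tau)-R-M\ge\tfrac12\delta(x,\tau)\ge1.
\]
Hence $\|\varphi_\tau\|_{C^2(B_R)}\le C\delta(x,\tau)^{-3}$ by \eqref{gamma}. From \eqref{l2}, Lemma \ref{exist} and \eqref{w2} we get
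\[
\int_0^\infty|\ell_{t-\tau}(E\varphi_\tau)|\dd\tau\le CN\,r\,g(r).
\]
In the second term of \eqref{rep} we replace the variable of integration $y$ by $y+h(\tau)$. By \eqref{tri}, $\rho(y)\le\rho(y+h(\tau))+M$, so \eqref{w1} gives $w(y)\le Cw(y+h(\tau))$. It also gives $w^{-2}\le Cg(\rho)$. Therefore
\[
|F(y+h(\tau),t-\tau)|\le CN\,g(\rho(y)),\qquad|\nabla\varphi_\tau(y+h(\tau))|\le C\,\delta(x-y,\tau)^{-4},
\]
the latter by \eqref{gamma}. Integrating first in $\tau$ and using \eqref{w2} and \eqref{w3}, we find
\[
\int_0^\infty|\langle F(t-\tau),\nabla\varphi_\tau\rangle|\dd\tau\le CN\int_{\R^3}g(\rho(x-y))\,g(\rho(y))\dd y\le CN\,r\,g(r).
\]
Since $r\ge1$, \eqref{w1} shows that $r\,g(r)=(r+\lambda r^2)^{-1}\le C/w(x)$. As $e$ is arbitrary, the lemma follows.
\end{proof}

Lemmas \ref{exist}--\ref{decay} together give the following result.

\begin{proposition}\label{linear}
Let $\xi$ have average $\lambda e_1$, $\lambda\ge0$, with $\|\xi\|_{W^{2,2}}\le\xi_0$, and let $F$ and $\eta$ satisfy \eqref{N}. Then \eqref{L} has a regular $T$-periodic solution, unique up to a function of time added to $p$, and
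\[
\wn u_1+\|u\|_{\mathscr R}+\|\nabla p\|_{L^\infty(L^2)}\le C(\Omega,T,\xi_0)\,N.
\]
\end{proposition}

\section{On the Well-Posedness of the Nonlinear Problem}
Following \cite{G}, let $\mathscr S$ be the Banach space of $T$-periodic solenoidal fields on $\Omega$ with finite norm
\[
\|u\|_{\mathscr S}:=\wn u_1+\|\partial_tu\|_{L^\infty(W^{1,2})\cap L^2(D^{2,2})}+\|\nabla u\|_{L^\infty(W^{1,2})}.
\]
Since $(1+|x|)^{-1}\in L^6$, we have $\|u\|_{\mathscr R}\le C\|u\|_{\mathscr S}$.

\begin{lemma}\label{bil}
For $u,v\in\mathscr S$,
\[
\|\Div(v\otimes u)\|_{W^{1,2}(L^2)}+\wn{v\otimes u}_2\le C(\Omega,T)\,\|u\|_{\mathscr S}\|v\|_{\mathscr S}.
\]
\end{lemma}

\begin{proof}
We have $\wn{v\otimes u}_2\le\wn u_1\wn v_1$ and $\Div(v\otimes u)=u\cdot\nabla v$. At almost every time,
\[
\|u\cdot\nabla v\|_2+\|\partial_t(u\cdot\nabla v)\|_2\le\wn u_1\big(\|\nabla v\|_2+\|\nabla\partial_tv\|_2\big)+\|\partial_tu\|_4\|\nabla v\|_4,
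\]
and it remains to use $W^{1,2}\subset L^4$.
\end{proof}

\begin{theorem}[Galdi \cite{G}]\label{main}
Let $b=\Div\mathcal B\in W^{1,2}(L^2)$, with $\wn{\mathcal B}_2<\infty$, and $\xi\in W^{2,2}$ be $T$-periodic, and let $\xi$ have average $\lambda e_1$, $\lambda\ge0$. There are positive constants $\varepsilon_0$ and $c$, depending only on $\Omega$ and $T$, with the following property. If
\[
{\sf D}:=\|b\|_{W^{1,2}(L^2)}+\wn{\mathcal B}_2+\|\xi\|_{W^{2,2}}<\varepsilon_0,
\]
then \eqref{NS} has a $T$-periodic solution $(u,p)\in\mathscr S\times L^\infty(D^{1,2})$ with $\|u\|_{\mathscr S}\le c\,{\sf D}$. Up to a function of time added to $p$, it is the only solution in $\mathscr S\times L^\infty(D^{1,2})$.
\end{theorem}

\begin{proof}
We take $\xi_0=1$ and will choose $\varepsilon_0\le1$. For $u\in\mathscr S$ let $\mathcal M(u)\in\mathscr S$ be the velocity field given by Proposition \ref{linear} for $F=\mathcal B-u\otimes u$ and $\eta=\xi$. If $u_1,u_2\in\mathscr S$ and $v:=u_2-u_1$, then $\mathcal M(u_2)-\mathcal M(u_1)$ is the regular solution of \eqref{L} with
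\begin{equation}\label{diff}
F=-v\otimes u_2-u_1\otimes v,\qquad\eta=0.
\end{equation}
By Proposition \ref{linear} and Lemma \ref{bil}, there is $c_0=c_0(\Omega,T)\ge1$ such that
\begin{gather*}
\|\mathcal M(u)\|_{\mathscr S}\le c_0\big({\sf D}+\|u\|_{\mathscr S}^2\big),\\
\|\mathcal M(u_2)-\mathcal M(u_1)\|_{\mathscr S}\le c_0\big(\|u_1\|_{\mathscr S}+\|u_2\|_{\mathscr S}\big)\|u_2-u_1\|_{\mathscr S}.
\end{gather*}
Set $\varepsilon_0:=1/(8c_0^2)$ and $c:=2c_0$. Then $\mathcal M$ maps the closed ball of radius $c\,{\sf D}$ in $\mathscr S$ into itself, with Lipschitz constant at most $1/2$. Its fixed point $u_1$, with the associated pressure, solves \eqref{NS}, and $\wn{u_1}_1\le\|u_1\|_{\mathscr S}\le c\,{\sf D}\le1/4$.

Now let $(u_2,p_2)\in\mathscr S\times L^\infty(D^{1,2})$ be any solution, of whatever size. Then $v=u_2-u_1$ is a regular solution of \eqref{L} with data \eqref{diff}, and Lemma \ref{energy} gives
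\[
\tn{\nabla v}^2=\int_0^T\big(\langle v\otimes u_2,\nabla v\rangle+\langle u_1\otimes v,\nabla v\rangle\big)\dd t.
\]
The first term equals $\frac12\int_\Omega\Div(|v|^2u_2)$. It vanishes, because $v=0$ on $\partial\Omega$ and $|v|^2|u_2|=O(|x|^{-3})$. In the second term we use $|u_1|\le1/(4|x|)$ and Hardy's inequality \eqref{hardy}, which yields $\tn{\nabla v}^2\le\frac12\tn{\nabla v}^2$. Hence $u_2=u_1$, and by \eqref{NS} the pressure gradients coincide as well.
\end{proof}

\end{document}
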